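\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\dep}{\mathrm{dep}}

\title{Universal Polish groups in nilpotent and metabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uspenskij constructed a Polish group containing every Polish group, and Shkarin constructed an abelian Polish group containing every abelian Polish group. We settle the corresponding problem for nilpotent groups of each class and for metabelian groups. For $c\geq 2$ there is no universal Polish group of nilpotency class at most $c$. In fact, no second countable nilpotent group, of any class, contains all Polish groups of class $2$. On the other hand, there is a universal Polish metabelian group. These results extend in two directions. First, a solvable variety has a Polish member containing all Polish groups of class $2$ if and only if it contains all metabelian groups. Second, a product of nilpotent varieties $\fN_{c_1}\cdots\fN_{c_r}$ has no universal Polish group as soon as some $c_i\geq 2$.
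\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the effect of a group law on the existence of universal topological groups. A Polish group is \emph{universal} in a class if it belongs to the class and contains a topologically isomorphic copy of every Polish group in the class. The subject goes back to Problem 103 of the Scottish Book, due to Schreier and Ulam \cite{SB}. Uspenskij \cite{Usp} proved that the homeomorphism group of the Hilbert cube is universal among all Polish groups. Shkarin \cite{Shk} constructed a universal abelian Polish group, and Niemiec \cite{Nie} did the same for abelian groups of each finite exponent. Among classes defined by topological conditions, Malicki \cite{Mal} showed that there is no universal group with a complete left-invariant metric, and Doucha \cite{Dou2} showed that there is one with a bi-invariant metric. The introduction of \cite{Dou2} surveys these results.

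The theorems of Uspenskij, Shkarin and Niemiec concern varieties at the two ends of the lattice of group varieties. As far as we know, the problem had not been decided for the standard varieties lying between them. Universality among \emph{countable} nilpotent groups was studied by Maier \cite{Mai}, but that is a different problem: there is no universal countable group, whereas there is a universal Polish group. The first cases beyond Shkarin's theorem are the following.

\begin{question}\label{q:main}
Is there a universal Polish nilpotent group of class at most $c$, for $c\geq 2$? Is there a universal Polish metabelian group?
\end{question}

We prove that the first answer is negative for every $c\geq 2$ and that the second is positive (Theorem \ref{thm:main}).

The negative answer comes from the law $[x^n,y]=[x,y^n]$ of groups of class $2$. If $a^n\to 1$ and $b^n\to b$ along a common sequence of integers $n$, this law forces $a$ and $b$ to commute. We construct continuum many topological Heisenberg groups in which the two limits hold along disjoint sequences. Inside a common overgroup the sequences belonging to different groups overlap, and this produces an uncountable discrete set. A version of the law holds in every nilpotent group, so raising the class of the overgroup does not help. The argument also excludes every product $\fU\fN_c\fW$ with $\fU,\fW$ solvable and $c\geq2$.

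The positive answer takes most of the work. We first give a topological version of the Magnus embedding \cite{Mag}, which reduces the problem to one about modules. We then form the sum of all the relevant modules and make it separable by declaring that elements of different summands are close when they satisfy the same bounded systems of equations. The main point is that this does not change the topology of any summand. Doucha \cite{Dou1,Dou2} obtains universal groups as completions of Fra\"iss\'e limits. Our construction is direct and uses no amalgamation property.

Groups of class $2$ are metabelian, so all Polish groups of class $2$ do fit in one Polish metabelian group. Combining our two arguments with a theorem of Kargapolov and Churkin and of Groves, we find that the metabelian variety is the smallest solvable variety in which this happens. We do not decide whether there is a universal Polish solvable group of derived length $d$ for $d\geq 3$.

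\section{Preliminaries}

We write $\fA$, $\fN_c$ and $\fB_n$ for the varieties of abelian groups, of nilpotent groups of class at most $c$, and of groups of exponent dividing $n$. The verbal subgroup of $G$ determined by a variety $\fW$ is $\fW(G)$, and $G$ lies in the product $\fU\fW$ if $\fW(G)\in\fU$. Thus $\fA^2$ is the metabelian variety. Commutators are $[x,y]=x^{-1}y^{-1}xy$.

Topological groups are not assumed to be Hausdorff. An \emph{embedding} is a homomorphism which is a homeomorphism onto its image. Recall that a separable, first countable topological group is second countable.

\begin{fact}[see \cite{AT,RD}]\label{fact:completion}
Let $P$ be a second countable topological group. The Ra\u{\i}kov completion $\widehat P$ of $P/\overline{\{1\}}$ is a Polish group satisfying every law of $P$. The natural map $P\to\widehat P$ restricts to an embedding on every Hausdorff subgroup of $P$.
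\end{fact}

In particular, a universal Polish group in a variety contains every second countable Hausdorff group of that variety.

\begin{fact}\label{fact:magnus}
\begin{enumerate}
\item \cite[Theorem VI.6.3]{HS} Let $C$ be an abelian normal subgroup of $G$, and let $g\mapsto\bar g$ be the projection onto $Q=G/C$. Put $M=\Z Q\otimes_{\Z G}I(G)$, where $I(G)$ is the augmentation ideal, and $\partial g=1\otimes(g-1)$. Then $\partial$ is injective, its image generates $M$, and
\[\partial(gh)=\partial g+\bar g\,\partial h.\]
There is a module homomorphism $\beta\colon M\to\Z Q$ with $\beta(\partial g)=\bar g-1$.
\item \cite{Mag,Fox} If $R$ is a normal subgroup of a free group $F$ and $v\in R\setminus[R,R]$, then some Fox derivative of $v$ has nonzero image in $\Z[F/R]$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{KC,Gro}]\label{fact:KC}
If a solvable variety does not contain $\fA^2$, then each of its groups belongs to $\fB_n\fN_c\fB_n$ for some positive integers $n,c$.
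\end{fact}

Acting groups will be written multiplicatively and modules additively. A \emph{topological $Q$-module} is one for which the action is jointly continuous. We use the following criterion twice.

\begin{lem}\label{lem:module}
Let $Q$ be an abelian topological group, $M$ a $Q$-module, and $(W_n)_{n\geq1}$ a decreasing sequence of subsets of $M$ containing $0$. Assume that
\begin{enumerate}
\item $W_{n+2}-W_{n+2}\subseteq W_n$ for all $n$, so that the $W_n$ form a basis at $0$ of a group topology;
\item for each $n$ there is a neighbourhood $B$ of $1$ in $Q$ with $BW_{n+1}\subseteq W_n$;
\item the elements of $Q$ which act continuously are dense in $Q$.
\end{enumerate}
Then every element of $Q$ acts continuously. Assume in addition that
\begin{enumerate}
\item[(4)] the set $M_0=\{x\in M:(q-1)x\to0\text{ as }q\to1\}$ generates a dense submodule.
\end{enumerate}
Then $M$ is a topological $Q$-module.
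\end{lem}

\begin{proof}
Given $q$ and $n$, take $B$ as in (2) and write $q=bd$, where $b\in B$ and $d$ acts continuously. For large $m$ we have $qW_m\subseteq BW_{n+1}\subseteq W_n$. This proves the first assertion.

As $Q$ is abelian, it follows that $M_0$ is a submodule. It is closed, because $(q-1)w\in W_n-W_n$ for $q\in B$ and $w\in W_{n+1}$. Hence (4) gives $M_0=M$. Joint continuity now follows from (2) and the identity
\[qq_0(x_0+w)-q_0x_0=q_0\bigl((q-1)x_0+qw\bigr).\qedhere\]
\end{proof}

\begin{defn}
A \emph{list} in an abelian group $Q$ is a finite family $(q_s)_{s\in\Sigma}$ of elements of $Q$ in which each $s$ is assigned a positive integer $\dep(s)$, its \emph{depth}. The \emph{weight} of the list is $\sum_s2^{-\dep(s)}$. For $Z\subseteq\Sigma$ we put $q_Z=\prod_{s\in Z}q_s$.
\end{defn}

In a list of weight at most $2^{-n}$, all depths are at least $n$, and at most $2^m$ entries have depth $m$. The length of a word $y$ is denoted $|y|$.

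\section{The metabelian construction}

The plan of this section is as follows. We embed each second countable Hausdorff metabelian group in a semidirect product $M\rtimes Q$, and then we place all the pairs $(Q,M)$ inside a single second countable pair. In both steps a neighbourhood of $0$ consists of finite sums in which the number of summands of each size is bounded. This is the usual way of describing a group topology by generators, as in \cite{RD}. The work lies in showing that an element of one of the original groups which can be written as such a sum was already small.

\subsection{A topological Magnus embedding}

\begin{prop}\label{prop:magnus}
Let $G$ be a second countable Hausdorff metabelian group, let $C$ be the closure of $[G,G]$, and let $Q,M,\partial$ be as in Fact \ref{fact:magnus}(1). Then $M$ can be made into a second countable topological $Q$-module so that $\partial$ is continuous and the preimages under $\partial$ of the neighbourhoods of $0$ form a basis at $1$ in $G$.
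\end{prop}

\begin{proof}
The group $C$ is abelian, and $Q$ acts on it continuously by conjugation. We write this action as $q\cdot w$. For $w\in C$, $q\in Q$ and $h\in G$ we have
\begin{equation}\label{eq:cocycle}
\partial(q\cdot w)=q\,\partial w,\qquad \partial(wh)=\partial w+\partial h.
\end{equation}
Fix a dense sequence $(d_k)_{k\geq1}$ in $Q$. A \emph{marked word of depth $m$} is a word in $d_1^{\pm1},\dots,d_m^{\pm1}$. Fix also a compatible left-invariant metric on $G$.

By continuity we can choose radii $r_m>0$ for $m\geq0$, with $r_{m+1}\leq r_m/2$, so that the closed balls $U_m$ of radius $r_m$ about $1$ satisfy the following for $m\geq1$.
\begin{itemize}
\item[(i)] The set $U_{m-1}$ contains every product of at most $2^m+2^{2^m}$ elements of the form $(y\bar u)\cdot w$, where $y$ is a marked word of depth $m$ with $|y|\leq m$, $u\in U_m$ and $w\in C\cap U_m$.
\end{itemize}
Let $E_m$ be the closed ball of radius $2^{-m-1}r_m$ about $1$. Since $\sum_{l\geq m}r_l/2\leq r_m$, we also have:
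\begin{itemize}
\item[(ii)] The set $U_m$ contains every finite product, in any order, formed by taking at most $2^l$ factors from $E_l$ for each $l\geq m$.
\end{itemize}

For $n\geq1$, let $W_n$ be the set of finite sums
\begin{equation}\label{eq:sum}
\sum_{t\in T}y_t\,q_{Z_t}\,\partial u_t
\end{equation}
of the following kind. The list $(q_s)_{s\in\Sigma}$ has weight at most $2^{-n}$, and $q_s$ lies in the image of $E_{\dep(s)}$ in $Q$. Each $t$ has a depth $\dep(t)$, the word $y_t$ is marked of depth $\dep(t)$, and $Z_t\subseteq\Sigma$ and $u_t\in E_{\dep(t)}$. Finally, $\sum_t2^{|y_t|-\dep(t)}\leq2^{-n}$.

We check the hypotheses of Lemma \ref{lem:module}. Concatenating lists gives $W_{n+1}+W_{n+1}\subseteq W_n$. Since $-\partial u=\bar u\,\partial(u^{-1})$, appending the $\bar u_t$ to the list gives $-W_{n+1}\subseteq W_n$. Appending one entry gives $\bar uW_{n+1}\subseteq W_n$ for $u\in E_{n+1}$. Lengthening the marked words gives $d_kW_{n+1}\subseteq W_n$ for $n\geq k$. So (1)--(3) hold.

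As $\partial E_n\subseteq W_n$ and every element of $Q$ acts continuously, $\partial$ is continuous. The identity
\[(\bar u-1)\partial g=(\bar g-1)\partial u+\partial(ugu^{-1}g^{-1})\]
and the openness of $G\to Q$ then give (4). Thus $M$ is a first countable topological $Q$-module. It is generated by the separable set $\partial G$, so it is second countable.

It remains to show that $\partial g\in W_n$ implies $g\in U_{n-1}U_n$. Write $\partial g$ in the form \eqref{eq:sum} and put $p_t=y_tq_{Z_t}$. Regard $t$ as a directed edge from $p_t$ to $p_t\bar u_t$, labelled $u_t$, in a multigraph with vertex set $Q$. Applying $\beta$ gives
\[\bar g-1=\sum_t(p_t\bar u_t-p_t)\quad\text{in }\Z Q.\]
So the edges can be partitioned into one directed walk from $1$ to $\bar g$, possibly empty, and some closed directed walks. A walk which starts at $p$ and has successive labels $v_1,\dots,v_r$ contributes $p\,\partial(v_1\cdots v_r)$ to \eqref{eq:sum}.

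By (ii), the first walk contributes $\partial h$ with $h\in U_n$. Start each closed walk at one of its edges $t$ of least depth, and let $T_0$ be the set of these edges. By (ii) again, that walk contributes $p_t\,\partial w_t$ with $w_t\in C\cap U_{\dep(t)}$. From \eqref{eq:cocycle} and the injectivity of $\partial$ we get
\[g=\Bigl(\prod_{t\in T_0}p_t\cdot w_t\Bigr)h.\]

Let $\Sigma_m$ and $\Sigma_{<m}$ be the sets of $s\in\Sigma$ of depth $m$ and of depth less than $m$. For $m\geq n$ and $Z\subseteq\Sigma_{<m}$, put
\[f(m,Z)=\prod\,(y_tq_{Z_t\setminus Z})\cdot w_t,\]
where $t$ ranges over the elements of $T_0$ with $\dep(t)\geq m$ and $Z_t\cap\Sigma_{<m}=Z$.

\textbf{Claim}: $f(m,Z)\in U_{m-1}$.

\emph{Proof of Claim}: We use downward induction on $m$, the product being empty for large $m$. Since $C$ is abelian, $f(m,Z)$ is the product of at most $2^m$ factors with $\dep(t)=m$ and of the at most $2^{2^m}$ elements $q_{Z'}\cdot f(m+1,Z\cup Z')$ with $Z'\subseteq\Sigma_m$. By (ii), the elements $q_{Z_t\setminus Z}$ and $q_{Z'}$ lie in the image of $U_m$. So (i) and the induction hypothesis give the claim.

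We conclude that $g=f(n,\emptyset)h\in U_{n-1}U_n$.
\end{proof}

\subsection{The linked sum of a family of modules}

The rest of this section proves the following theorem, in which the index set $I$ may have any cardinality.

\begin{thm}\label{thm:modules}
For $i\in I$, let $Q_i$ be a second countable abelian group and $M_i$ a second countable topological $Q_i$-module. Then there are a second countable abelian group $Q$, a second countable topological $Q$-module $M$, continuous homomorphisms $Q_i\to Q$, and embeddings $M_i\to M$ which are equivariant with respect to these homomorphisms.
\end{thm}

When all the $Q_i$ are trivial, this recovers Shkarin's theorem.

Let $Q=\bigoplus_iQ_i$, with projections $\pi_i$, and put $Q^i=\ker\pi_i$. Let
\[M=\bigoplus_{i\in I}\Z Q\otimes_{\Z Q_i}M_i=\bigoplus_{i\in I}\ \bigoplus_{p\in Q^i}pM_i.\]
We call the summand $pM_i$ the \emph{slot} $(i,p)$, and we identify $M_i$ with the slot $(i,1)$. For $q\in Q$ and $w\in M_i$, the element $qw$ lies in the slot $(i,q\,\pi_i(q)^{-1})$, where it has coefficient $\pi_i(q)w$.

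To define the topologies, we choose dense sequences $(d_{i,k})_{k\geq1}$ in $Q_i$ and $(e_{i,k})_{k\geq1}$ in $M_i$, and we put
\[K_N=2^{2^{N+3}}.\]
By continuity we can choose decreasing bases of symmetric neighbourhoods $(A_{i,m})_{m\geq0}$ of $1$ in $Q_i$ and $(V_{i,m})_{m\geq0}$ of $0$ in $M_i$ so that the following hold for all $N\geq1$.
\begin{itemize}
\item[(A)] The set $A_{i,N-1}$ contains every product of at most $2K_N^2$ elements of $A_{i,N}$.
\item[(V)] The set $V_{i,N-1}$ contains every sum of at most $K_N$ elements of the form $yav$ or $y(a-a')e_{i,k}$. Here $y$ is a word of length at most $2K_N$ in $d_{i,1}^{\pm1},\dots,d_{i,N}^{\pm1}$, each of $a,a'$ is a product of at most $K_N$ elements of $A_{i,N}$, $v\in V_{i,N}$, and $k\leq N$.
\end{itemize}

We view $(Q_i,M_i)$ as a two-sorted structure with the group operations and the action. It also has constants $d_k,e_k$ and unary predicates $A_m,V_m$, interpreted as $d_{i,k},e_{i,k},A_{i,m},V_{i,m}$.

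\begin{defn}
An \emph{$N$-condition} is an existential sentence with at most $4K_N$ variables whose quantifier-free part is a conjunction of formulas of the forms
\[a\in A_m,\qquad v\in V_m,\qquad\omega=\omega',\qquad\sum_\mu\pm\,\omega_\mu w_\mu=0.\]
Here $a,v$ are variables and $m\leq N$. The $\omega,\omega',\omega_\mu$ are group words of length at most $5K_N$, possibly empty, in the group variables and $d_1,\dots,d_N$. Each $w_\mu$ is a module variable or one of $e_1,\dots,e_N$, and the sum has at most $4K_N$ summands.

We write $i\sim_Nj$ if $(Q_i,M_i)$ and $(Q_j,M_j)$ satisfy the same $N$-conditions.
\end{defn}

Up to logical equivalence there are finitely many $N$-conditions, so $\sim_N$ has finitely many classes. Also $\sim_{N+1}$ refines $\sim_N$.

From now on, a \emph{marked word of depth $m$} is a word in the $d_{i,k}^{\pm1}$ with $i\in I$ and $k\leq m$.

\begin{defn}
A \emph{step of depth $m$} is either
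\begin{enumerate}
\item a \emph{short step}, that is, an element of some $A_{i,m}$, or
\item a \emph{linking step} $d_{i,k}d_{j,k}^{-1}$, where $k\leq m$ and $i\sim_mj$.
\end{enumerate}
Given a list of steps $(q_s)_{s\in\Sigma}$, a \emph{term of depth $m$} is either
\begin{enumerate}
\item[(3)] a \emph{short term} $y\,q_Z\,v$, where $v\in V_{i,m}$, or
\item[(4)] a \emph{linking term} $y\,q_Z\,e_{i,k}-y\,q_{Z'}\,e_{j,k}$, where $k\leq m$, $i\sim_mj$, and every step in the symmetric difference $Z\triangle Z'$ has depth at least $m$.
\end{enumerate}
In both cases $y$ is a marked word of depth $m$, and $Z,Z'\subseteq\Sigma$. We allow $i=j$ in (2) and (4).

An \emph{expression} is a list of steps together with a finite family of terms over that list. Its \emph{value} is the sum of the terms.
\end{defn}

The depths, indices, words and subsets in this definition are all part of the data of an expression. A short term consists of one \emph{monomial} $yq_Zv$, and a linking term consists of two signed monomials. Each monomial lies in one slot.

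For $n\geq1$, let $B_n\subseteq Q$ be the set of products $q_\Sigma$ of lists of steps of weight at most $2^{-n}$. Let $W_n\subseteq M$ be the set of values of expressions whose list has weight at most $2^{-n}$ and whose terms $t$, with marked words $y_t$, satisfy $\sum_t2^{|y_t|-\dep(t)}\leq2^{-n}$.

\begin{lem}\label{lem:topology}
The $B_n$ and the $W_n$ are bases at the identity for second countable group topologies on $Q$ and $M$. For these topologies $M$ is a topological $Q$-module, and the inclusions $Q_i\to Q$ and $M_i\to M$ are continuous.
\end{lem}

\begin{proof}
The sets $B_n$ and $W_n$ are symmetric, and concatenation gives $B_{n+1}^2\subseteq B_n$ and $W_{n+1}+W_{n+1}\subseteq W_n$. So we obtain first countable group topologies. The inclusions are continuous because $A_{i,n}\subseteq B_n$ and $V_{i,n}\subseteq W_n$.

Adjoining the same new steps to all the sets $Z,Z'$ shows that $B_{n+1}W_{n+1}\subseteq W_n$. For $k\leq n$ we have $d_{i,k}^{\pm1}W_{n+1}\subseteq W_n$, and the $d_{i,k}$ generate a dense subgroup of $Q$. If $q\in B_n$ and $k\leq n$, then $(q-1)e_{i,k}$ is a single linking term of depth $n$, so it lies in $W_n$. The $e_{i,k}$ generate a dense submodule, and Lemma \ref{lem:module} applies.

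Let $I_0\subseteq I$ be a countable set meeting every class of every $\sim_m$. If $i\sim_mj$ and $k\leq m$, then $d_{i,k}d_{j,k}^{-1}\in B_m$ and $e_{i,k}-e_{j,k}\in W_m$. Hence the $d_{j,k}$ with $j\in I_0$ generate a countable dense subgroup $Q_0$ of $Q$. Likewise the $Q_0$-translates of the $e_{j,k}$ with $j\in I_0$ generate a countable dense subgroup of $M$.
\end{proof}

\subsection{Removing the deepest level}

Fix $o\in I$ and $n\geq1$. We will show that
\begin{equation}\label{eq:goal}
M_o\cap W_n\subseteq V_{o,n-1}.
\end{equation}
The proof is an induction on the greatest depth occurring in an expression. For the induction to close, the deepest level must be allowed more steps and terms than the others.

\begin{defn}
Let $N\geq n$. An \emph{$N$-expression} is an expression in which all depths lie between $n$ and $N$, and such that:
\begin{enumerate}
\item for $m<N$ there are at most $2^m$ steps and at most $2^m$ terms of depth $m$, and the marked words of these terms have length at most $m$;
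\item there are at most $K_N$ steps and at most $K_N$ terms of depth $N$, and the marked words of these terms have length at most $K_N$.
\end{enumerate}
Its steps and terms of depth $N$ are called \emph{deep}, and the others \emph{shallow}. It is \emph{unlinked} if $i=j$ in every deep linking step and every deep linking term.
\end{defn}

Every element of $W_n$ is the value of an $N$-expression for some $N$. Our first reduction splits an equation in $M$ into conditions on the separate factors, in the manner of Feferman and Vaught \cite{FV}.

\begin{lem}\label{lem:transfer}
If $x\in M_o$ is the value of an $N$-expression, then it is the value of an unlinked $N$-expression.
\end{lem}

\begin{proof}
Choose one representative in each class of $\sim_N$, with $o$ among them, and let $l^*$ be the representative of the class of $l$.

The expression has at most $2K_N$ steps and at most $2K_N$ terms. So $x$ is a sum of at most $4K_N$ monomials $\pm p_\mu w_\mu$, where $p_\mu$ has the form $yq_Z$ and $w_\mu$ lies in some $M_i$. For each index $l$, the coordinate $\pi_l(p_\mu)$ is given by a word $\omega_{\mu,l}$ of length at most $5K_N$ in the short steps of index $l$ and $d_{l,1},\dots,d_{l,N}$. Comparing coefficients in a slot $\sigma=(i,p)$ gives
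\begin{equation}\label{eq:slot}
\sum_{\mu\text{ in }\sigma}\pm\,\omega_{\mu,i}\,w_\mu=
\begin{cases}x&\text{if }\sigma=(o,1),\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Let $l\neq o$ be an index occurring in the expression. Introduce a variable for each short step of index $l$, and one for the element $v$ of each short term of index $l$. Consider the $N$-condition which asserts:
\begin{itemize}
\item that each variable lies in $A_m$ or $V_m$, where $m$ is the depth of its step or term;
\item those equations $\omega_{\mu,l}=\omega_{\nu,l}$ and $\omega_{\mu,l}=1$ which hold for the given values;
\item the equations \eqref{eq:slot} for the slots $(l,p)$.
\end{itemize}
It holds in $(Q_l,M_l)$, so we can choose a solution in $(Q_{l^*},M_{l^*})$.

Now simultaneously replace every such index $l$ by $l^*$, and the old values of its variables by the chosen solution. Keep the data of index $o$. Since $i\sim_mj$ implies $i^*\sim_mj^*$ for $m\leq N$, the result is an $N$-expression. It is unlinked, because $i\sim_Nj$ implies $i^*=j^*$.

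Let $\omega^*_{\mu,l}$ and $w_\mu^*$ be the new values of $\omega_{\mu,l}$ and $w_\mu$. The monomials which used to lie in $\sigma=(i,p)$ now have sum
\[\sum_{\mu\text{ in }\sigma}\pm\Bigl(\prod_{l\neq i}\omega^*_{\mu,l}\Bigr)\omega^*_{\mu,i}\,w^*_\mu.\]
The product in parentheses does not depend on $\mu$, and it equals $1$ if $p=1$. The starred values still satisfy \eqref{eq:slot}. So this sum is $x$ for $\sigma=(o,1)$ and $0$ for the other slots, and the new expression has value $x$.
\end{proof}

The second reduction replaces the deep part by a number of steps and terms which depends only on the size of the shallow part.

\begin{lem}\label{lem:shorten}
Let $x\in M_o$ be the value of an unlinked $N$-expression. If $N>n$, then $x$ is the value of an $(N-1)$-expression. If $N=n$, then $x\in V_{o,n-1}$.
\end{lem}

\begin{proof}
Put $K=K_N$. The deep linking steps equal $1$, so we may regard all deep steps as short. The monomials of a deep term lie in slots with one and the same index, which we call the index of the term. There are fewer than $2^N$ shallow steps and fewer than $2^N$ shallow terms. A monomial of a shallow term will be called shallow. For $Z\subseteq\Sigma$, let $Z^{\mathrm{sh}}$ and $Z^{\mathrm{dp}}$ be the sets of shallow and of deep steps in $Z$.

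\emph{Step 1: Discarding indices.} Let $J$ consist of $o$, the indices of the shallow steps, and the indices in the marked words and module elements of the shallow terms. Then $|J|\leq(N+4)2^N$.

Let $\rho$ be the projection of $Q$ onto $\bigoplus_{l\in J}Q_l$. Define an additive map on $M$ by sending $qw$, for $w\in M_i$, to $\rho(q)w$ if $i\in J$ and to $0$ otherwise. This map fixes $x$. Applying it to the expression deletes some deep steps, some deep terms, and some letters from the marked words of deep terms. So we may assume that all indices lie in $J$.

\emph{Step 2: Merging slots.} Form a graph on the set of slots, in which each deep linking term joins the slots of its two monomials. There are at most $K$ edges. The two monomials of such a term have the same index, the same marked word and the same shallow steps. So an edge joins slots $(i,p)$ and $(i,p')$ for which $p'p^{-1}$ is a product of at most $K$ deep steps and inverses of deep steps.

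Call a component \emph{essential} if it contains $(o,1)$ or the slot of a shallow monomial. There are at most $2^{N+1}$ essential components. Let $(o,1)$ be the \emph{root} of its component. In every other essential component, choose the slot of a shallow monomial as the root.

If $\sigma=(i,p)$ lies in an essential component, the root of that component is $(i,pu_\sigma)$, where $u_\sigma\in Q^i$ is a product of at most $K^2$ deep steps and inverses of deep steps. Let $\Phi\colon M\to M$ be the additive map which is multiplication by $u_\sigma$ on each such slot $\sigma$, and zero on all other slots. Then $\Phi(x)=x$, so $x$ is the sum of the images of the terms under $\Phi$. We will write these images as terms over a new list.

\emph{Step 3: The shallow terms.} Let $\mu=\pm yq_Zw$ be a shallow monomial, lying in the slot $\sigma$. By (A), for each $l\in J$ we have
\[\pi_l(q_{Z^{\mathrm{dp}}}u_\sigma)\in A_{l,N-1}.\]
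Introduce a short step $s(\mu,l)$ of index $l$ and depth $N-1$ with this value. The new list consists of the old shallow steps and all the $s(\mu,l)$. Then
\[\Phi(\mu)=\pm y\,q_{\widetilde Z}\,w,\qquad\text{where }\widetilde Z=Z^{\mathrm{sh}}\cup\{s(\mu,l):l\in J\}.\]
Thus $\Phi$ sends a shallow term of depth $m$ to a term of depth $m$ over the new list, with the same marked word. For a linking term, the condition on the symmetric difference is preserved because $N-1\geq m$.

\emph{Step 4: The deep terms.} The monomials of a deep term $t$ lie in one component. If it is not essential, then $\Phi(t)=0$. Otherwise let $(i,p)$ be its root, and let $y$ and $Z$ be the marked word and the set of steps of the first monomial of $t$. Let $X_t$ be the set of shallow short steps of index $i$ in $Z$. Since $\Phi$ moves monomials to the root without changing their coefficients,
\[\Phi(t)=p\,q_{X_t}w_t,\qquad\text{where }w_t=y'av\ \text{ or }\ w_t=y'(a-a')e_{i,k}.\]
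Here $a=\pi_i(q_{Z^{\mathrm{dp}}})$, and $a'$ is defined in the same way from the second monomial. The element $y'$ is the $i$-th coordinate of the product of $y$ and the shallow linking steps in $Z$. It is a word of length at most $K+2^{N+1}\leq2K$ in $d_{i,1}^{\pm1},\dots,d_{i,N}^{\pm1}$.

Add up the $\Phi(t)$ which have a given root $(i,p)$ and a given set $X_t=X$. By (V), the result has the form
\begin{equation}\label{eq:newterm}
p\,q_X\,w,\qquad w\in V_{i,N-1}.
\end{equation}
There are at most $2^{N+1}2^{2^N}$ such sums.

If $N=n$, there are no shallow steps or terms. Then $(o,1)$ is the only root and $X=\emptyset$, so $x\in V_{o,n-1}$, as required.

Suppose that $N>n$. We check that \eqref{eq:newterm} is a short term of depth $N-1$ over the new list. This is clear for the root $(o,1)$. Any other root $\sigma=(i,p)$ is the slot of a shallow monomial $\mu=\pm yq_Zw'$, and $u_\sigma=1$. So $p$ is the product of:
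\begin{itemize}
\item the letters of index different from $i$ in $y$ and in the shallow linking steps of $Z$;
\item the shallow short steps of index different from $i$ in $Z$;
\item the steps $s(\mu,l)$ with $l\neq i$.
\end{itemize}
The letters form a marked word of depth $N-1$ and length at most $N+2^{N+1}$. The steps are distinct entries of the new list. None of them belongs to $X$, since the members of $X$ have index $i$. So \eqref{eq:newterm} has the required form.

\emph{Step 5: Counting.} Below depth $N-1$, the numbers of steps and terms and the lengths of marked words are unchanged. At depth $N-1$ there are at most
\[2^{N-1}+(N+4)2^{2N+1}\ \text{ steps}\qquad\text{and}\qquad2^{N-1}+2^{N+1}2^{2^N}\ \text{ terms},\]
and the marked words have length at most $N+2^{N+1}$. These three numbers are at most $2^{2^{N+2}}=K_{N-1}$. So we have an $(N-1)$-expression with value $x$.
\end{proof}

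\begin{proof}[Proof of Theorem \ref{thm:modules}]
Applying Lemmas \ref{lem:transfer} and \ref{lem:shorten} alternately proves \eqref{eq:goal}. Thus $V_{o,n}\subseteq M_o\cap W_n\subseteq V_{o,n-1}$ for all $o$ and $n$, and each inclusion $M_o\to M$ is an embedding. The rest is Lemma \ref{lem:topology}.
\end{proof}

\section{Universality in varieties}

We now construct the groups which cannot all be placed in one second countable nilpotent group. Throughout this section $n_j=2^{4^j}$ for $j\geq1$, and $\mathcal S$ is an uncountable family of infinite sets of positive integers, any two of which have finite intersection.

\subsection{Incompatible Heisenberg groups}

\begin{defn}
Let $S\in\mathcal S$. An \emph{$S$-pair} in a topological group is a pair $(a,b)$ generating a subgroup of class at most $2$, such that
\[a^{n_j}\to1\quad(j\to\infty,\ j\in S)\qquad\text{and}\qquad b^{n_j}\to b\quad(j\to\infty,\ j\notin S).\]
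\end{defn}

Continuous homomorphisms send $S$-pairs to $S$-pairs. If $(a,b)$ is an $S$-pair, then so is $(a^k,b^k)$ for every integer $k$.

The next proof uses the classical device of topologizing $\Z$ so that a lacunary sequence tends to $0$; see \cite{PZ}.

\begin{lem}\label{lem:heisenberg}
For each $S\in\mathcal S$ there is a second countable Hausdorff group $H_S$ of class $2$ with an $S$-pair $(a,b)$ such that $[a,b]$ has infinite order.
\end{lem}

\begin{proof}
Put $m_0=1$. For $j\geq1$, put $m_j=n_j$ if $j\in S$ and $m_j=n_j-1$ otherwise. Let $\|\cdot\|$ denote the distance to the nearest integer, and let $\T=\mathbb R/\Z$.

For $l\geq1$, consider the closed intervals of radius $4^{-l}m_l^{-2}$ centred at the points of $m_l^{-1}\Z$. They are pairwise disjoint. Since $m_{l+1}\geq2\cdot4^lm_l^2$, each of them contains at least two of the intervals for $l+1$. So uncountably many real numbers lie in one of these intervals for every $l$. Let $\theta$ be an irrational one. For $0\leq j\leq l$ with $l\geq1$,
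\[\|\theta m_jm_l\|\leq m_j\|\theta m_l\|\leq4^{-l}\leq2^{-j-l}.\]
The resulting bound also holds for $j=l=0$.

For $k\in\Z$, define
\[\nu(k)=\inf\Bigl\{\sum_j|c_j|2^{-j}\ :\ k=\sum_jc_jm_j\Bigr\},\]
where the sums are finite and $c_j\in\Z$. Then $\nu$ is symmetric and subadditive, $\nu(m_j)\leq2^{-j}$, and
\[\|\theta kl\|\leq\nu(k)\nu(l)\qquad(k,l\in\Z).\]
Taking $l=1$ shows that $\nu(k)>0$ for $k\neq0$. So $\nu$ defines a metrizable group topology on $\Z$ for which the bi-additive map $(k,l)\mapsto\theta kl\in\T$ is continuous.

Let $H_S=\Z\times\Z\times\T$, with the product topology and the multiplication
\[(k,l,t)(k',l',t')=(k+k',\,l+l',\,t+t'+\theta kl').\]
Then $a=(1,0,0)$ and $b=(0,1,0)$ form an $S$-pair, and $[a,b]=(0,0,\theta)$.
\end{proof}

\begin{lem}\label{lem:word}
For each $c\geq2$ there are an integer $\kappa=\kappa(c)\geq1$ and a group word $w(x,y)$ such that:
\begin{enumerate}
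\item $w(x^n,y)=w(x,y)^n=w(x,y^n)$ holds in $\fN_c$, for every $n\in\Z$;
\item $w(x,y)=[x,y]^\kappa$ holds in $\fN_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the free nilpotent group of class $c$ on $x,y$. We use the Malcev correspondence \cite[Chapters 9 and 10]{Khu}. The Malcev completion of $F$ is $\exp L$, where $L$ is the free nilpotent Lie algebra of class $c$ over $\mathbb Q$ on $X=\log x$ and $Y=\log y$. Every element of $\exp L$ has a positive power in $F$. So we can choose $\kappa\geq1$ with $w=\exp(\kappa[X,Y])\in F$.

The substitution $x\mapsto x^n$ is induced by the endomorphism of $L$ which sends $X$ to $nX$ and fixes $Y$. It therefore sends $w$ to $\exp(n\kappa[X,Y])=w^n$. The same applies to $y$, which proves (1).

The free nilpotent group of class $2$ embeds in its own Malcev completion, where $\exp[X,Y]=[x,y]$. This gives (2).
\end{proof}

\begin{prop}\label{prop:obstruction}
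Let $P\in\fN_c$ be a second countable Hausdorff group, where $c\geq2$. Suppose that $(a_S,b_S)$ is an $S$-pair in $P$ for each $S\in\mathcal S$. Then $[a_S,b_S]^{\kappa(c)}=1$ for some $S$.
\end{prop}

\begin{proof}
Let $S\neq T$ be members of $\mathcal S$. By Lemma \ref{lem:word}(1),
\[w(a_S^{n_j},b_T)=w(a_S,b_T^{n_j}).\]
Let $j$ tend to infinity in the infinite set $S\setminus T$. The left side tends to $w(1,b_T)=1$, and the right side tends to $w(a_S,b_T)$. Hence $w(a_S,b_T)=1$.

If the conclusion fails, then $w(a_S,b_S)\neq1$ for all $S$, by Lemma \ref{lem:word}(2). So the open set $\{b\in P:w(a_S,b)\neq1\}$ contains $b_S$ and contains no $b_T$ with $T\neq S$. The $b_S$ then form an uncountable discrete subspace of a second countable space, which is impossible.
\end{proof}

\begin{cor}\label{cor:sandwich}
No second countable Hausdorff group $P\in\fB_n\fN_c\fB_n$ contains a copy of every $H_S$.
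\end{cor}

\begin{proof}
We may assume $c\geq2$. Suppose that $P$ contains all the $H_S$, and let $(a_S,b_S)$ be the pairs given by Lemma \ref{lem:heisenberg}. Put $P_1=\fB_n(P)$, and let $R$ be the closure of $\fN_c(P_1)$ in $P_1$. Then $R$ has exponent dividing $n$, and $P_1/R$ is a second countable Hausdorff group in $\fN_c$.

Apply Proposition \ref{prop:obstruction} to the images of the pairs $(a_S^n,b_S^n)$. For some $S$ we get $[a_S,b_S]^{n^2\kappa}\in R$. So $[a_S,b_S]$ has finite order, a contradiction.
\end{proof}

\subsection{Passing to product varieties}

\begin{prop}\label{prop:products}
Let $\fU$ and $\fW$ be solvable varieties, possibly trivial, and let $c\geq2$. Then $\fU\fN_c\fW$ has no universal Polish group.
\end{prop}

\begin{proof}
We enlarge each $H_S$ twice. The first enlargement puts an $S$-pair inside the $\fW$-verbal subgroup. The second keeps a power of its commutator out of every normal subgroup belonging to $\fU$.

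Let $F$ be free on $x_1,x_2,\dots$, and give $B=F/\fW(F)$ the discrete topology. As $\fW(F)$ is a nontrivial free group, Fact \ref{fact:magnus}(2) provides $v\in\fW(F)$ whose Fox derivative with respect to some generator, say $x_1$, has nonzero image $\sum_{t\in B}\lambda_tt$ in $\Z B$. Let
\[\Gamma=H_S^B\rtimes B\in\fN_2\fW\]
be the unrestricted wreath product, with the product topology.

For $h\in H_S$, let $h_1\in H_S^B$ have entry $h$ at the identity of $B$ and trivial entries elsewhere. Substitute $h_1\bar x_1$ for $x_1$ in $v$, and $\bar x_k$ for the other $x_k$. The value is $h^\lambda=(h^{\lambda_t})_{t\in B}$, so $h^\lambda\in\fW(\Gamma)$. If $(a,b)$ is the pair from Lemma \ref{lem:heisenberg}, then $(a^\lambda,b^\lambda)$ is therefore an $S$-pair in $\fW(\Gamma)$. The element
\[\zeta=\zeta_S=[a^\lambda,b^\lambda]^{\kappa(c)}\]
has infinite order, since some $\lambda_t$ is nonzero.

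Let $\ell$ be the greatest derived length of a group in $\fU$, and choose a countable $A\in\fU$ of derived length $\ell$. Following Hartman and Mycielski \cite{HM}, let $A^\#\in\fU$ be the group of measurable maps $[0,1]\to A$ modulo null sets. Give it the bi-invariant metric which measures the set where two maps differ.

Fix a compatible left-invariant metric $\delta$ on $\Gamma$, and put $\varepsilon=\min\{\delta(1,\zeta),\delta(1,\zeta^2)\}>0$. For $\alpha\in A$, define $f_\alpha\colon\Gamma\to A^\#$ by
\[f_\alpha(g)(r)=\begin{cases}\alpha&\text{if }r<1-\delta(1,g)/\varepsilon,\\1&\text{otherwise.}\end{cases}\]
The formula $(h\cdot f)(g)=f(gh)$ defines an action of $\Gamma$ by isometric automorphisms on the group of all maps $\Gamma\to A^\#$, with the supremum metric. The distance from $h\cdot f_\alpha$ to $f_\alpha$ is at most $\delta(1,h)/\varepsilon$. So the translates of the $f_\alpha$ generate a separable group $D\in\fU$ on which $\Gamma$ acts continuously. Thus
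\[G_S=D\rtimes\Gamma\]
is a second countable Hausdorff group in $\fU\fN_c\fW$.

\textbf{Claim}: A normal subgroup $R$ of $G_S$ containing $\zeta$ does not belong to $\fU$.

\emph{Proof of Claim}: This is clear if $\ell=0$. In general, $[[f_\alpha,\zeta],\zeta]\in[R,R]\cap D$. Since $f_\alpha(\zeta^{-1})=f_\alpha(\zeta^{-2})=1$, the value of this element at $1\in\Gamma$ is the constant map $\alpha$. Hence a quotient of $[R,R]\cap D$ contains $A$, and $R$ has derived length greater than $\ell$. This proves the claim.

Now suppose that $P$ is a universal Polish group in $\fU\fN_c\fW$. By Fact \ref{fact:completion}, it contains all the $G_S$. Put $P_1=\fW(P)$, and let $R$ be the closure of $\fN_c(P_1)$ in $P_1$. Then $R$ is normal in $P$ and belongs to $\fU$. Proposition \ref{prop:obstruction}, applied to $P_1/R$, gives $\zeta_S\in R$ for some $S$. The subgroup $R\cap G_S$ contradicts the claim.
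\end{proof}

\subsection{The universality theorem}

We can now answer Question \ref{q:main}.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item There is a universal Polish metabelian group.
\item No second countable Hausdorff nilpotent group contains every Polish group of class $2$. In particular, for $c\geq2$ there is no universal Polish group in $\fN_c$.
\item A solvable variety $\fV$ has a Polish member containing every Polish group of class $2$ if and only if $\fA^2\subseteq\fV$.
\item If some $c_i\geq2$, there is no universal Polish group in $\fN_{c_1}\cdots\fN_{c_r}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $(G_i)_{i\in I}$ contain one Polish metabelian group of each isomorphism type. Let $Q_i,M_i,\partial_i$ be given by Proposition \ref{prop:magnus}, and let $Q,M$ be given by Theorem \ref{thm:modules}. Then $P=M\rtimes Q$ is a second countable metabelian group. The map
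\[G_i\to P,\qquad g\mapsto(\partial_ig,\bar g),\]
is a continuous injective homomorphism. The preimages of the sets $W\times Q$, with $W$ a neighbourhood of $0$ in $M$, form a basis at $1$ in $G_i$. So this map is an embedding. By Fact \ref{fact:completion}, the Polish metabelian group $\widehat P$ contains every $G_i$.

(2) A group containing every Polish group of class $2$ contains each $\widehat{H_S}$, and hence each $H_S$. Apply Corollary \ref{cor:sandwich} with $n=1$.

(3) If $\fA^2\subseteq\fV$, the group in (1) has the required property. If not, then by Fact \ref{fact:KC} and Corollary \ref{cor:sandwich}, no Polish member of $\fV$ contains all the $\widehat{H_S}$.

(4) This is a special case of Proposition \ref{prop:products}.
\end{proof}

\begin{cor}
Among the varieties $\fV$ with $\fN_2\subseteq\fV\subseteq\fA^2$, the only one with a universal Polish group is $\fA^2$.
\end{cor}

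\end{document}
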